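\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Milnor monodromy and sextuple points]
{Milnor monodromy of order three and sextuple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ non-concurrent lines in the complex projective plane, and let
$e_3$ be the multiplicity of a primitive cube root of unity as an eigenvalue
of the monodromy on the first cohomology of the Milnor fiber. Papadima and
Suciu proved the sharp bound $e_3\le 2$ when no point has multiplicity
$6,9,12,\dots$. We show that only multiplicity six matters: the bound holds
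whenever there are at most $2n/13+5$ sextuple points, with no condition on
the other points. The proof uses the second fundamental form of the Albanese
map of a triple plane. We also show that $e_3\le4$ in all cases.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\A$ be an arrangement of $n$ distinct lines in $\PP^2=\C\PP^2$, with
defining polynomial $f$ and complement $U$. Throughout, the lines are not all
concurrent. Write $m_p$ for the number of lines through an intersection point
$p$, and $t_m$ for the number of points with $m_p=m$. The Milnor fiber
$F=\{f=1\}\subset\C^3$ is an $n$-fold cyclic cover of $U$, and the monodromy
generates its deck group. The eigenspace of $1$ in $H^1(F;\C)$ has dimension
$n-1$. For $k>1$, the eigenspaces of the primitive $k$-th roots of unity have
a common dimension $e_k(\A)$, which is zero unless $k$ divides $n$.

It is a long-standing problem to determine the numbers $e_k(\A)$. Xie, Yu and
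Zheng \cite{XYZ} recently proved that $e_k(\A)=0$ for $k\ge6$. Most of the
known examples of non-trivial monodromy have $k=3$. This case was studied by
Libgober \cite{Li} for arrangements with double and triple points, and then by
Papadima and Suciu, whose results include the following.

\begin{thm}[\cite{PS2}]\label{thm:PS}
If $t_{3s}=0$ for every $s\ge2$, then $e_3(\A)\le2$.
\end{thm}

The value $2$ is attained by the monomial arrangements
$(x^r-y^r)(x^r-z^r)(y^r-z^r)=0$ with $3\mid r$, see \cite{MPP}. No larger
value appears to be known, and this raises the question of whether
$e_3(\A)\le2$ for every arrangement. The proof of Theorem \ref{thm:PS} rests
on a correspondence between resonance modulo $3$ and $3$-nets, which uses the
hypothesis on the multiplicities. Without that hypothesis, we know of no
published bound for $e_3(\A)$ that is independent of $n$.

In this note we give such a bound, and we show that a failure of the sharp
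bound would have to be caused by sextuple points. Call a line $H\in\A$
\emph{exceptional} if
\[
\#\{p\in H\mid m_p=6\}\ \ge\ 4+\sum_{p\in H,\ 3\nmid m_p}(m_p-1).
\]
In particular, such a line carries at least four more sextuple points than
double points.

\begin{thm}\label{thm:main}
Let $\A$ be an arrangement of $n$ non-concurrent lines in $\PP^2$.
\begin{enumerate}
\item[(i)] We have $e_3(\A)\le4$.
\item[(ii)] If at most $3n/13+8$ lines of $\A$ are exceptional, or if
$t_6\le 2n/13+5$, then $e_3(\A)\le2$.
\end{enumerate}
\end{thm}

This answers the question for all arrangements without sextuple points, and
for all those with few of them. It falls short of a complete answer: we do
not exclude the values $3$ and $4$ when both hypotheses in (ii) fail.

Part (i) is proved in Section \ref{sec:forms}. As in \cite{XYZ}, we play the
positivity of $\sqrt{-1}\,\eta\wedge\bar\eta$, for a holomorphic one-form
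$\eta$, against an inequality of Hirzebruch type. The additional step is an
average over $\eta$, of the kind familiar from Welch's bound \cite{We}.

Part (ii) is proved in Section \ref{sec:sextuple} by a different method.
Three holomorphic one-forms integrate to a map into $\C^3$, which has a second
fundamental form; see \cite{GH} for this classical invariant. For cube roots
of unity it descends to a meromorphic tensor on $\PP^2$. Its polar part along
a line of $\A$ is a meromorphic section of a line bundle of degree $-4$, and
it turns out that this section can have poles only at sextuple points.

\section{Holomorphic Forms}\label{sec:forms}

We begin by disposing of points of very large multiplicity. For a prime $q$,
let $Z_q(\A)$ be the space of functions $\tau:\A\to{\mathbb F}_q$ such that,
on the lines through each intersection point $p$, the function $\tau$ has sum
zero if $q\mid m_p$ and is constant otherwise. If $k>1$ is a power of $q$,
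then $e_k(\A)\le\dim Z_q(\A)-1$, by \cite[Thm.~11.3]{PS1} and
\cite[Lemma~3.1]{PS2}.

\begin{lem}\label{lem:large}
If $m_p>2n/3$ for some $p$, then $e_k(\A)=0$ for every prime power $k>1$.
\end{lem}

\begin{proof}
Let $\tau\in Z_q(\A)$. A line $H\in\A$ missing $p$ meets the lines through $p$
in $m_p$ distinct points, and at most $n-m_p-1<m_p/2$ of these are not double
points. So $\tau(H)$ is the value of $\tau$ on more than half of the lines
through $p$. After subtracting a constant, we may therefore assume that $\tau$
vanishes on all lines missing $p$. If $K\in\A$ contains $p$, then every other
line through $K\cap H$ misses $p$, so $\tau(K)=0$ as well. Thus
$\dim Z_q(\A)=1$.
\end{proof}

For the proof of Theorem \ref{thm:main} we may now assume that $3\mid n$ and
that $m_p\le2n/3$ for all $p$. Under the second assumption, Langer's
inequality \cite[Prop.~11.3.1]{La} states that $\sum_p m_p\ge n^2/3+n$.
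Counting pairs of lines, we obtain
\begin{equation}\label{eq:langer}
\sum_p m_p(m_p-1)=n(n-1)\qquad\text{and}\qquad
\sum_p m_p(m_p-2)<\tfrac23n^2 .
\end{equation}

Let $X$ be the blow-up of $\PP^2$ at all the intersection points, with
exceptional curves $E_p$. Normalize $X$ in the cubic extension generated by
$w=(f/z^n)^{1/3}$, where $z$ is a linear form. The branch divisor has normal
crossings. It consists of the strict transforms $\widetilde H$ of the lines
and the curves $E_p$ with $3\nmid m_p$. So the normalization has only cyclic
quotient singularities. Let $Y$ be its minimal resolution and $\pi:Y\to X$ the
projection. Every curve of $Y$ lying over the branch divisor is rational.

For $k=1,2$, let $W_k$ be the space of holomorphic one-forms on $Y$ that
transform like $w^k$ under the deck group. The non-trivial eigenspaces of
$H^1(F;\C)$ are pure of weight one \cite{DP}. Hence those of the primitive
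cube roots of unity come from $H^1(Y;\C)$, and the Hodge decomposition gives
\[
e_3(\A)=\dim W_1+\dim W_2 .
\]

Near a point $p$ lying on $m\ge1$ lines, take affine coordinates $x,y$
centered at $p$. Let $f_p(x,y)$ be the product of the linear forms of these
lines, and let $R=x\partial_x+y\partial_y$. We assign weight one to each of
$x$, $y$, $dx$ and $dy$.

\begin{prop}\label{prop:local}
Near $p$, every $\eta\in W_k$, viewed as a multivalued form on $U$, can be
written as
\[
\eta=a\,f_p^{k/3-1}(x\,dy-y\,dx)+d\bigl(f_p^{k/3}u\bigr),
\]
where $u$ is holomorphic at $p$ and $a$ is a homogeneous polynomial of degree
$(3-k)m/3-2$. If this number is not a non-negative integer, then $a=0$.
\end{prop}

\begin{proof}
Write $\eta=f_p^{k/3-1}\beta$, with $\beta$ single-valued. Over a general
point of a line $y=0$ of $\A$, the functions $x$ and $v=y^{1/3}$ are
coordinates on $Y$. By equivariance,
\[
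\eta=v^kA\,dx+v^{k-1}B\,dv=y^{k/3-1}\bigl(yA\,dx+\tfrac13B\,dy\bigr),
\]
with $A$ and $B$ holomorphic in $x,y$. So $\beta$ is holomorphic off $p$,
hence at $p$, and its pull-back to each line is zero. It follows that
$\beta(R)=f_ph$ with $h$ holomorphic.

Let $\beta_j$ and $h_j$ be the components of weight $j$, and put
$j_0=(3-k)m/3$. Since $\eta$ is closed, so is each
$\eta_j=f_p^{k/3-1}\beta_j$. This form has weight $j-j_0$, and Cartan's
formula gives
\[
(j-j_0)\,\eta_j=d\bigl(\eta_j(R)\bigr)=d\bigl(f_p^{k/3}h_{j-m}\bigr).
\]
As $j_0<m$, the terms with $j\ne j_0$ add up to $d(f_p^{k/3}u)$, where $u$ is
the convergent series $\sum_{j\ge m}h_{j-m}/(j-j_0)$. If $j_0$ is an integer,
then $\beta_{j_0}(R)=0$, so $\beta_{j_0}=a\,(x\,dy-y\,dx)$ with
$\deg a=j_0-2$.
\end{proof}

\begin{prop}\label{prop:average}
Suppose that $W_k$ has a subspace $V$ of dimension $e\ge1$. For $3\mid m_p$,
put $r_p=\min\{e,\ (3-k)m_p/3-1\}$. Then
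\[
\frac{e}{e+1}\,n^2\ \le\ \sum_{3\mid m_p}\frac{r_p}{r_p+1}\,m_p^2 .
\]
\end{prop}

\begin{proof}
Let $L\in H^2(X;{\mathbb R})$ be the class of a general line. For $\eta\in V$,
write
\[
\pi_*\bigl[\sqrt{-1}\,\eta\wedge\bar\eta\bigr]
=\theta(\eta)L-\sum_p\theta_p(\eta)E_p .
\]
The degree of this class on a curve $Z\subset X$ is
$\int_{\pi^*Z}\sqrt{-1}\,\eta\wedge\bar\eta\ge0$. Thus the class is nef,
$\theta$ is a positive definite Hermitian form on $V$, and each $\theta_p$ is
positive semidefinite. The degree is zero on every component of the branch
divisor, since rational curves carry no holomorphic one-forms. In particular,
$\theta_p=0$ if $3\nmid m_p$. If $3\mid m_p$, then the restriction of $\eta$
to $\pi^{-1}(E_p)$ depends only on the polynomial $a$ of Proposition
\ref{prop:local}, so $\theta_p$ has rank at most $r_p$.

Taking $Z=\widetilde H$ gives $\theta=\sum_{p\in H}\theta_p$ for every
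$H\in\A$. Summing over $H$, and using that a nef class has non-negative
square, we find
\[
\sum_p m_p\theta_p(\eta)=n\,\theta(\eta),\qquad
\sum_p\theta_p(\eta)^2\le\theta(\eta)^2 .
\]
Let $P_p$ be the matrix of $\theta_p$ in a $\theta$-orthonormal basis. On the
unit sphere of $V$, the mean of $\theta_p$ is $\tr P_p/e$, and the mean of
$\theta_p^2$ is $\bigl((\tr P_p)^2+\tr P_p^2\bigr)/\bigl(e(e+1)\bigr)$. Also
$(\tr P_p)^2\le r_p\tr P_p^2$. Hence, with sums over the points where
$3\mid m_p$ and $r_p\ge1$,
\[
\sum m_p\tr P_p=ne,\qquad
\sum\frac{r_p+1}{r_p}\,(\tr P_p)^2\le e(e+1).
\]
The result follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{cor}\label{cor:forms}
We have $W_2=0$ and $e_3(\A)=\dim W_1\le4$. If $\eta,\eta'\in W_1$ are
linearly independent, then $\eta\wedge\eta'\ne0$.
\end{cor}

\begin{proof}
If $W_2\ne0$, apply Proposition \ref{prop:average} with $k=2$ and $e=1$.
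Triple points have $r_p=0$, so
\[
n^2\le\sum_{m_p\ge6}m_p^2\le\tfrac32\sum_p m_p(m_p-2),
\]
contrary to \eqref{eq:langer}. Next suppose that $W_1\neq0$, and take $V=W_1$.
Since $r_p\le2m_p/3-1$, the proposition and \eqref{eq:langer} give
\[
\frac{e}{e+1}\,n^2\le\tfrac12\sum_p m_p(2m_p-3)<\tfrac56n^2 .
\]
Hence $e\le4$.

Finally, suppose that $\eta$ and $\eta'$ are independent and
$\eta\wedge\eta'=0$. By the Castelnuovo--de Franchis theorem, both are pulled
back along a morphism $Y\to B$ with connected fibers, where $B$ is a curve of
genus at least two. The deck group preserves the foliation defined by $\eta$,
so it acts on $B$. This action is non-trivial, and the quotient is $\PP^1$
because $X$ is rational. If this cyclic triple cover has $N_1$ and $N_2$
branch points of the two possible types, then the Chevalley--Weil formula
gives the dimensions of its two eigenspaces of holomorphic forms as
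$(2N_1+N_2)/3-1$ and $(N_1+2N_2)/3-1$. One of these is zero, since $W_2=0$.
Thus $N_1+N_2\le3$, and $B$ has genus $N_1+N_2-2\le1$, a contradiction.
\end{proof}

This proves Theorem \ref{thm:main}(i).

\section{Sextuple Points}\label{sec:sextuple}

To prove Theorem \ref{thm:main}(ii), assume that $e_3(\A)\ge3$. By Corollary
\ref{cor:forms}, there are linearly independent forms
$\eta_1,\eta_2,\eta_3\in W_1$. Let $g=(g_1,g_2,g_3)$ be a vector of local
primitives. In coordinates $x,y$ on $U$, define the symmetric tensor
\[
T=T[g_1,g_2,g_3]=
\det\bigl(g_x,\ g_y,\ g_{xx}\,dx^2+2g_{xy}\,dx\,dy+g_{yy}\,dy^2\bigr).
\]
Under a change of coordinates, the last column changes by a combination of
$g_x$ and $g_y$. So $T\otimes(dx\wedge dy)$ is independent of the coordinates.
It is also single-valued, because changing the branch multiplies all three
columns by the same cube root of unity. We thus have a holomorphic section of
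$\Sym^2\Omega^1\otimes K_{\PP^2}$ over $U$.

This section is not zero. Indeed, $g_x$ and $g_y$ are independent at a general
point, by Corollary \ref{cor:forms}. If $T=0$, then the plane they span
contains their derivatives, and so is locally constant. An equation of this
plane would be a linear relation among $\eta_1,\eta_2,\eta_3$.

We next find the poles of $T$. Let $H=\{y=0\}$ be a line of $\A$. Near a point
of $H$ lying on no other line, Proposition \ref{prop:local} allows us to take
$g=y^{1/3}u$, with $u$ a holomorphic vector. Column operations show that the
coefficients of $dx^2$, $2\,dx\,dy$ and $dy^2$ in $T$ are
\begin{gather*}
\det\bigl(u_x,\tfrac13u+yu_y,u_{xx}\bigr),\qquad
\det\bigl(u_x,\tfrac13u+yu_y,u_{xy}\bigr),\\
y^{-1}\det\bigl(u_x,\tfrac13u+yu_y,\tfrac43u_y+yu_{yy}\bigr).
\end{gather*}
Therefore
\begin{equation}\label{eq:polar}
T=c_H(x)\,\frac{dy^2}{y}+(\text{holomorphic}).
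\end{equation}
The polar part $c_H\,(dy^2/y)\otimes(dx\wedge dy)$ is a section of
$N_H^{*}\otimes K_{\PP^2}|_H\cong\OO_H(-4)$, where $N_H^*$ is the conormal
bundle. It is holomorphic away from the intersection points. At an
intersection point $p$, the tensor $f_pT$ is holomorphic by Hartogs' theorem,
so $c_H$ is meromorphic there.

Call $H$ \emph{polar} if $c_H\ne0$. There is at least one polar line.
Otherwise we would have a non-zero holomorphic section of
$\Sym^2\Omega^1\otimes K_{\PP^2}$ on $\PP^2$, whereas this bundle restricts to
$\OO(-7)\oplus\OO(-6)\oplus\OO(-5)$ on every line.

Fix a polar line $H$. For an intersection point $p\in H$, let $o_p=\ord_pc_H$,
and let $b_p$ be the number of polar lines through $p$ other than $H$. Since
$c_H$ has no poles elsewhere,
\begin{equation}\label{eq:degree}
\sum_{p\in H}o_p\le-4 .
\end{equation}

\begin{prop}\label{prop:orders}
With this notation, the following hold.
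\begin{enumerate}
\item[(a)] If $3\nmid m_p$, then $o_p\ge m_p-1$.
\item[(b)] If $m_p=3$, then $o_p\ge0$. If $o_p=0$, then $b_p\ge1$.
\item[(c)] If $m_p=3s$ with $s\ge2$, then $o_p\ge s-3$. If $o_p\le2s-4$, then
$b_p\ge2-o_p$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $m=m_p$ and $\phi=f_p^{1/3}$, and take affine coordinates centered at $p$
with $H=\{y=0\}$. Expanding $f_pT$ in a power series, we write $T=\sum_jT_j$
with $T_j$ of weight $j$. Each $T_j$ has poles only along polar lines, and
these poles have the form \eqref{eq:polar}. Along $H$, the polar part of $T_j$
is a constant times $x^{j-1}dy^2/y$. So $o_p+1$ is the least $j$ for which
$T_j$ has a pole along $H$.

By Proposition \ref{prop:local}, each $g_i$ may be taken to be of the form
$\gamma_i+\phi u_i$, where $u_i$ is holomorphic and $\gamma_i$ is a primitive
of $a_i\phi^{-2}(x\,dy-y\,dx)$. The function $\gamma_i$ depends only on $y/x$,
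so it has weight zero. The expression $T[g_1,g_2,g_3]$ is trilinear and
alternating. It takes functions of weights $j_1,j_2,j_3$ to a tensor of weight
$j_1+j_2+j_3-2$.

(a) Here the $\gamma_i$ are absent. A non-zero term of $T$ involves three
functions of the form $\phi\cdot(\text{monomial})$ with distinct monomials.
These have total degree at least $0+1+1$. So every term has weight at least
$m$.

(b) Here each $\gamma_i$ is a multiple of a single primitive $\gamma$ of
$\phi^{-2}(x\,dy-y\,dx)$, and the only functions of weight one that occur are
the multiples of $\phi$. So all terms have weight at least $0+1+2-2=1$, and
\[
T_1=S(\lambda):=T[\gamma,\phi,\lambda\phi]
\]
for some linear form $\lambda$. In particular, $o_p\ge0$.

Normalize the forms of the three lines so that $\alpha_1+\alpha_2+\alpha_3=0$.
Near a general point of $\alpha_i=0$, each of $\gamma$, $\phi$ and
$\lambda\phi$ is a constant plus $\alpha_i^{1/3}$ times a holomorphic
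function. Hence the computation leading to \eqref{eq:polar} applies to
$S(\lambda)$ for every $\lambda$. A holomorphic symmetric two-tensor of weight
one is zero, so
\[
S(\lambda)=\sum_{i=1}^3c_i(\lambda)\,\frac{d\alpha_i^2}{\alpha_i},
\]
where the constants $c_i(\lambda)$ depend linearly on $\lambda$. Let $\sigma$
be the linear map permuting the $\alpha_i$ cyclically. It preserves $f_p$,
$dx\wedge dy$ and $x\,dy-y\,dx$, and so
$\sigma^*S(\lambda)=S(\sigma^*\lambda)$. Thus $c_1+c_2+c_3$ is a
$\sigma$-invariant linear function of $\lambda$. Since
$\lambda+\sigma^*\lambda+(\sigma^*)^2\lambda=0$, it is zero. Consequently
$T_1$ cannot have a pole along exactly one line.

(c) If three functions depend only on $y/x$, then the first two columns of the
determinant are proportional. So a non-zero term of $T$ involves at least one
function of weight at least $s$, and has weight at least $s-2$. This gives
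$o_p\ge s-3$.

Contracting the last column of the determinant with $R$ gives $d(Rg)-dg$.
Hence
\[
T(R,\cdot)=\det\bigl(g_x,g_y,d(Rg)\bigr)
=x^{-1}\det\bigl(Rg,g_y,d(Rg)\bigr).
\]
Since $R\gamma_i=0$, all terms of $Rg$ have weight at least $s$. So
$T_j(R,\cdot)=0$ for $j<2s-2$. If $o_p\le2s-4$, this applies to $j=o_p+1$.
Then $f_pT_j$ is a non-zero polynomial symmetric tensor annihilated by $R$,
and therefore
\[
T_j=\frac{h\,(x\,dy-y\,dx)^2}{f_p}
\]
for a non-zero homogeneous polynomial $h$ of degree $m+j-4$. At most $m+j-4$
of the $m$ linear factors of $f_p$ divide $h$. So at least $4-j$ lines through
$p$ are polar, that is, $b_p\ge3-j=2-o_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Proposition \ref{prop:orders}, the number $o_p$ can be negative only at a
sextuple point, where it is at least $-1$. Together with part (a) and
\eqref{eq:degree}, this shows that every polar line is exceptional.

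It remains to count the polar lines. We claim that
\begin{equation}\label{eq:local}
3(m_p-1)\le13\,b_p+24\,o_p
\end{equation}
at every intersection point $p$ of the polar line $H$. If $3\nmid m_p$, this
follows from (a). If $m_p=3s$ with $s\ge5$, it follows from $o_p\ge s-3$. For
$m_p=3,6,9$ it is clear when $o_p\ge1$, and for $m_p=12$ it is clear when
$o_p\ge2$. The remaining cases are covered by (b) and (c):
\[
\begin{array}{c|ccccc}
m_p & 3 & 6 & 6 & 9 & 12\\
o_p & 0 & -1 & 0 & 0 & 1\\
b_p\ge & 1 & 3 & 2 & 2 & 1\\ \hline
3(m_p-1) & 6 & 15 & 15 & 24 & 33\\
13b_p+24o_p\ge & 13 & 15 & 26 & 26 & 37
\end{array}
\]
Let $b$ be the number of polar lines. Summing \eqref{eq:local} over $p\in H$
and using \eqref{eq:degree}, we get $3(n-1)\le13(b-1)-96$. Hence
\[
b\ge\frac{3n+106}{13}>\frac{3n}{13}+8 .
\]
Each polar line contains at least four sextuple points, so $6t_6\ge4b$, and
\[
t_6\ge\frac{6n+212}{39}>\frac{2n}{13}+5 .
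\]
Thus $e_3(\A)\ge3$ contradicts each of the hypotheses in (ii).
\end{proof}

Combining this with the results of \cite{XYZ}, we obtain the following
restriction on the first Betti number.

\begin{cor}
If $t_4=t_5=0$ and $t_6\le2n/13+5$, then the monodromy on $H^1(F;\C)$ has
characteristic polynomial $(t-1)^{n-1}(t^2+t+1)^e$ with $e\le2$. In
particular, $b_1(F)\le n+3$.
\end{cor}

\begin{proof}
By \cite{XYZ}, $e_k(\A)=0$ for $k\ge6$. So by Lemma \ref{lem:large} we may
assume that $m_p\le2n/3$ for all $p$, and then \eqref{eq:langer} holds. The
main theorem of \cite{XYZ} also shows that if $e_k(\A)\neq0$, then
$n^2\le\sum m_p^2$, summed over the points with $k\mid m_p$ and $m_p\ge3$. For
$k=2,4,5$, all such points have $m_p\ge6$, and \eqref{eq:langer} gives
$\sum_{m_p\ge6}m_p^2<n^2$. So only $k=3$ can occur, and Theorem
\ref{thm:main}(ii) applies.
\end{proof}

\begin{thebibliography}{MPP}

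\bibitem[DP]{DP} A. Dimca and S. Papadima,
\emph{Finite Galois covers, cohomology jump loci, formality properties, and
multinets}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{10} (2011).

\bibitem[GH]{GH} P. Griffiths and J. Harris,
\emph{Algebraic geometry and local differential geometry},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979).

\bibitem[La]{La} A. Langer,
\emph{Logarithmic orbifold Euler numbers of surfaces with applications},
Proc. London Math. Soc. (3) \textbf{86} (2003).

\bibitem[Li]{Li} A. Libgober,
\emph{On combinatorial invariance of the cohomology of the Milnor fiber of
arrangements and the Catalan equation over function fields},
Adv. Stud. Pure Math. \textbf{62} (2012).

\bibitem[MPP]{MPP} A. M\u{a}cinic, S. Papadima and C. R. Popescu,
\emph{Modular equalities for complex reflection arrangements},
Doc. Math. \textbf{22} (2017).

\bibitem[PS1]{PS1} S. Papadima and A. Suciu,
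\emph{The spectral sequence of an equivariant chain complex and homology with
local coefficients}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem[PS2]{PS2} S. Papadima and A. Suciu,
\emph{The Milnor fibration of a hyperplane arrangement: from modular resonance
to algebraic monodromy}, Proc. London Math. Soc. (3) \textbf{114} (2017).

\bibitem[We]{We} L. R. Welch,
\emph{Lower bounds on the maximum cross correlation of signals},
IEEE Trans. Inform. Theory \textbf{20} (1974).

\bibitem[XYZ]{XYZ} B. Xie, C. Yu and Z. Zheng,
\emph{Monodromy eigenvalues of Milnor fibers for line arrangements},
arXiv:2609.06416.

\end{thebibliography}

\end{document}
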